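\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Normal embedding of superisolated singularities by rescaling]
{Lipschitz normal embedding of superisolated singularities by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Misev and Pichon says that a superisolated surface singularity
$f_d+f_{d+1}=0$ is Lipschitz normally embedded (LNE) exactly when all singular
points of the projective curve $f_d=0$ are ordinary. We give a short,
self-contained proof. We show by elementary means that a reduced hypersurface
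germ $F=0$ is LNE if and only if every nonzero limit of rescalings of $F$, with
moving centres, is a squarefree polynomial. For a superisolated singularity,
these limits are read off from a Taylor expansion. The proof needs no polar
curves and no resolution graphs, and it allows arbitrary terms of higher order
in the equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^n,0)$ be a complex analytic germ. Two points $a,b\in X$
have an \emph{outer distance} $d_o(a,b)=\norm{a-b}$ and an \emph{inner
distance} $d_i(a,b)$, the infimum of the lengths of the paths joining them
in $X$.

\begin{definition}
We call $(X,0)$ \emph{Lipschitz normally embedded} (LNE) if the ratio $d_i/d_o$
is bounded on the pairs of distinct points of some neighbourhood of $0$ in $X$.
\end{definition}

The choice of representative is irrelevant, since short paths starting near $0$
stay near $0$. The notion is due to Birbrair and Mostowski \cite{BMo}. It has
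been characterized through real arcs \cite{BMe}, through links \cite{MS} and,
for normal surfaces, through test curves \cite{NPP}; see \cite{FP} for a
survey. One of the main families of examples was found by Misev and Pichon
\cite{MP} within the following class.

\begin{definition}
Let $F=f_d+f_{d+1}+f_{d+2}+\cdots$ be a convergent series in three variables,
with $f_i$ homogeneous of degree $i$, $f_d\neq0$ and $d\geq2$. Put $X=\{F=0\}$
and $C_0X=\{f_d=0\}\subset\PP^2$. The germ $(X,0)$ is \emph{superisolated} if
$f_{d+1}$ is nonzero at each singular point of $C_0X$, that is, at each zero of
$\nabla f_d$ in $\PP^2$.
\end{definition}

In that case $f_d$ is squarefree, because a repeated factor would give a curve
of singular points, which would meet $\{f_{d+1}=0\}$. Hence $F$ is reduced.

\begin{definition}
A point of a reduced plane curve is \emph{ordinary} if the branches through it
are smooth and no two of them are tangent.
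\end{definition}

The lowest-degree form of the equation of a branch is a power of a linear form.
So a point is ordinary if and only if the lowest-degree form of a local
equation of the curve is squarefree.

\begin{theorem}\label{th:main}
Let $(X,0)\subset(\C^3,0)$ be superisolated. Then $(X,0)$ is LNE if and only if
every singular point of $C_0X$ is ordinary.
\end{theorem}

For $F=f_d+f_{d+1}$ this is the main theorem of \cite{MP}, and the proof given
there is the only earlier one we know. It obtains sufficiency from the Test
Curve Criterion of Neumann, Pedersen and Pichon \cite{NPP}, after determining
the generic polar and discriminant curves, the Nash modification and two
resolution graphs. It obtains necessity from the theorem of Fernandes and
Sampaio \cite{FS} that an LNE germ has an LNE tangent cone.

We use none of these results. In Section~\ref{sec:criterion} we prove, from
textbook facts, that a hypersurface is LNE exactly when no multiple component
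appears as one zooms in on it. In Section~\ref{sec:zooms} we compute what does
appear for a superisolated singularity. Both directions of
Theorem~\ref{th:main} then follow in a few lines.

\vskip0.1cm\noindent{\bf Sources of the ideas.}
The closest precedent for our criterion is another theorem of \cite{FS}: an LNE
germ has a reduced tangent cone. The necessity half of
Theorem~\ref{th:criterion} adapts their argument to moving centres. With a
fixed centre the converse is false \cite[Appendix]{FS}. We have not found in
the literature the fact that it holds with moving centres. Limits with moving
centres are known in metric geometry as weak tangents. Lemma~\ref{lem:gaps} is
a standard gap-filling argument from that subject; compare Semmes's proof of
quasiconvexity in \cite[Section~17]{C}, and \cite[Section~4.4]{AS}. The blow-up
chart in Section~\ref{sec:zooms} is the usual one, also used in \cite{MP}.

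\section{Examples}

The two examples below show the mechanism and are not needed later. In both, we
magnify $X$ about its point $(s^3,s^4,0)$ by substituting
$$(x,y,z)=(s^3,s^4,0)+s^4(u_0,u_1,u_2),\qquad s\to0^+.$$

\begin{example}[An ordinary triple point]
For $F=y^3+z^3-x^4$ we get
$$s^{-12}F\longrightarrow(1+u_1)^3+u_2^3-1 .$$
At this scale, the three sheets of $X$ which follow the planes $y^3+z^3=0$
merge into a smooth connected surface. One can therefore pass from one sheet to
another by a short path. By Theorem~\ref{th:main}, the germ is LNE.
\end{example}

\begin{example}[A cusp]
For $F=xz^2-y^3+x^4$ we get $s^{-11}F\to u_2^2$. Two sheets of $X$ collapse
onto one plane, and the germ is not LNE.
\end{example}

\section{A rescaling criterion for LNE of a hypersurface}\label{sec:criterion}

In this section $n\geq2$, $F\colon(\C^n,0)\to(\C,0)$ is any reduced holomorphic
germ, and $X$ is its zero set in a small closed ball. Convergence of functions
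means uniform convergence on compact sets.

\subsection{Zooms}

\begin{definition}
A \emph{zoom} of $F$ is a nonzero polynomial $P$ which is a limit of functions
$$F_j(u)=c_jF(a_j+r_ju),\qquad a_j\in X,\quad a_j\to0,\quad r_j\to0^+,\quad
c_j\in\C^* .$$
We say that $P$ is taken \emph{along} $(a_j,r_j)$, and we write
$X_j=(X-a_j)/r_j$ for the zero set of $F_j$.
\end{definition}

Note that $P(0)=0$. Two zooms along the same sequence are proportional, as one
sees by evaluating at a point where neither vanishes. Multiplying $F$ by a unit
does not change its zooms. The next lemma provides their existence.

\begin{lemma}\label{lem:limit}
Let $H\not\equiv0$ be holomorphic near $0\in\C^m$, and let $a_j\to0$ in $\C^m$
and $r_j\to0^+$. Along a subsequence, suitable constant multiples of
$H(a_j+r_ju)$ converge to a nonzero polynomial.
\end{lemma}

\begin{proof}
Let $H_e$ be the lowest-degree form of $H$, of degree $e\geq0$. Taylor's
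formula at $a_j$ gives $H(a_j+r_ju)=T_j(u)+O(r_j^{e+1})$, where $T_j$ is a
polynomial of degree at most $e$ whose part of degree $e$ is
$r_j^e(H_e+o(1))$. Fix a norm on the space of such polynomials. Then
$r_j^e=O(\norm{T_j})$, so it suffices to divide by $\norm{T_j}$ and take a
subsequence along which $T_j/\norm{T_j}$ converges.
\end{proof}

\subsection{Paths with gaps}

\begin{definition}
Let $a,b\in X$. A \emph{$K$-path} from $a$ to $b$ is a path of length at most
$K\norm{a-b}$ made of finitely many paths in $X$ and finitely many straight
segments with ends in $X$, called \emph{gaps}, such that the gaps have total
length at most $\frac12\norm{a-b}$.
\end{definition}

\begin{lemma}\label{lem:gaps}
Suppose there are $K,\epsilon>0$ such that any two points of $X$ of norm less
than $\epsilon$ are joined by a $K$-path. Then $(X,0)$ is LNE.
\end{lemma}

\begin{proof}
Let $a,b\in X$ have norm less than $\epsilon/(4K+1)$, and put $r=\norm{a-b}$.
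Let $\gamma_1$ be a $K$-path from $a$ to $b$. Obtain $\gamma_{m+1}$ from
$\gamma_m$ by replacing each gap with a $K$-path having the same ends.
Inductively, the gaps of $\gamma_m$ have total length at most $2^{-m}r$, and
$\gamma_m$ has length at most $Kr(1+\frac12+\dots+2^{1-m})\leq2Kr$. As
$\norm{a}+2Kr<\epsilon$, the construction can always be continued.

Parametrize the $\gamma_m$ on $[0,1]$ with constant speed. By the
Arzel\`a--Ascoli theorem, a subsequence converges to a path from $a$ to $b$ of
length at most $2Kr$. This path lies in the closed set $X$, because $\gamma_m$
stays within $2^{-m}r$ of $X$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{th:criterion}
The germ $(X,0)$ is LNE if and only if every zoom of $F$ is squarefree.
\end{theorem}

\begin{proof}[Proof of necessity]
Suppose that a zoom $P=\lim F_j$, along $(a_j,r_j)$, has a repeated factor.
Choose unitary coordinates $(v,w)\in\C^{n-1}\times\C$ such that neither $F$ nor
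the top-degree form of $P$ vanishes identically on the $w$-axis. Then for every
$v$ the polynomial $P(v,\cdot)$ is nonzero and has a multiple root. By the
Weierstrass preparation theorem we may assume that $F$ is a Weierstrass
polynomial in $w$. Since $F$ is reduced, its discriminant $\Delta(v)$ is not
identically zero.

Apply Lemma~\ref{lem:limit} to $\Delta$, the $v$-components of the $a_j$, and
the $r_j$. Choose a ball $D\subset\C^{n-1}$, with centre $v_0$ and radius
$\delta$, on whose closure the limit polynomial has no zero. For large $j$ in
the subsequence and all $v\in D$, the roots of $F_j(v,\cdot)$ are then simple.
So the part of $X_j$ over $D$ is a disjoint union of graphs of holomorphic
functions.

By Hurwitz's theorem, two roots $w_j\neq w_j'$ of $F_j(v_0,\cdot)$ tend to a
multiple root of $P(v_0,\cdot)$. The points $(v_0,w_j)$ and $(v_0,w_j')$ lie on
different graphs, so any path joining them in $X_j$ has length at least
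$\delta$. The corresponding points of $X$ tend to $0$ and satisfy
$d_i/d_o\geq\delta/|w_j-w_j'|\to\infty$. Thus $(X,0)$ is not LNE.
\end{proof}

\begin{proof}[Proof of sufficiency]
Assume that all zooms are squarefree. We start with two claims about an
arbitrary zoom $P=\lim F_j$ and its zero set $Y$.

\vskip0.2cm\noindent
{\bf Claim 1.} Any two irreducible components of $Y$ meet.
\vskip0.2cm

Let $P_e$ be the top-degree form of $P$, of degree $e\geq1$. For each integer
$R\geq1$, choose $j=j(R)$ so that $\norm{a_j}+Rr_j<1/R$ and $|F_j-P|<1$ on the
ball of radius $R^2$. Then $R^{-e}F_{j(R)}(Ru)\to P_e(u)$ as $R\to\infty$. So
$P_e$ is itself a zoom, and is squarefree. It follows that distinct irreducible
factors of $P$ have coprime top-degree forms. The closures in $\PP^n$ of two
distinct components of $Y$ meet in dimension $n-2$. By coprimality, the part of
this intersection at infinity has smaller dimension (it is empty if $n=2$).
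This proves Claim~1.

\vskip0.2cm\noindent
{\bf Claim 2.} A smooth path $\gamma\colon[0,1]\to Y\cap\{\nabla P\neq0\}$ is a
uniform limit of paths $\gamma_j$ in $X_j$ of bounded length.
\vskip0.2cm

Put $\nu(\tau)=\overline{\nabla P(\gamma(\tau))}$. The functions
$\Phi_j(\tau,\lambda)=F_j(\gamma(\tau)+\lambda\nu(\tau))$ converge, with their
first derivatives, to a function $\Phi$ with $\Phi(\tau,0)=0$ and
$\partial_\lambda\Phi(\tau,0)=\norm{\nu(\tau)}^2>0$. By compactness of $[0,1]$
and Rouch\'e's theorem, for large $j$ the function $\Phi_j(\tau,\cdot)$ has
exactly one zero $\lambda_j(\tau)$ in a fixed small disc about $0$, and
$\lambda_j\to0$ uniformly. By the implicit function theorem $\lambda_j$ is
smooth, with derivative $-\partial_\tau\Phi_j/\partial_\lambda\Phi_j$ bounded
independently of $j$. The paths $\gamma_j=\gamma+\lambda_j\nu$ prove Claim~2.

\vskip0.2cm
Now suppose that $(X,0)$ is not LNE. By Lemma~\ref{lem:gaps}, for each $j$
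there are points $a_j\neq b_j$ of $X$, of norm less than $1/j$, which are not
joined by a $j$-path. Put $r_j=\norm{b_j-a_j}$. After passing to a subsequence,
there is a zoom $P$ along $(a_j,r_j)$ by Lemma~\ref{lem:limit}, and the unit
vectors $\beta_j=(b_j-a_j)/r_j\in X_j$ converge to a point $\beta$ of
$Y=\{P=0\}$.

Let $Y'\ni0$ and $Y''\ni\beta$ be irreducible components of $Y$, possibly
equal. By Claim~1 they have a common point $q$. As $P$ is squarefree,
$\nabla P$ does not vanish identically on either of them. Recall that in an
irreducible complex algebraic variety, the complement of a proper algebraic
subset is dense and connected for the usual topology \cite[(2.33), (4.16)]{M}.
Hence $Y'\cap\{\nabla P\neq0\}$ is a connected manifold, dense in $Y'$. It
contains a smooth path $\gamma'$ which starts within $1/10$ of $0$ and ends
within $1/10$ of $q$. Likewise, $Y''\cap\{\nabla P\neq0\}$ contains a smooth
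path $\gamma''$ which starts within $1/10$ of $q$ and ends within $1/10$ of
$\beta$.

Approximate these by paths $\gamma_j'$ and $\gamma_j''$ in $X_j$ as in Claim~2.
Three straight segments complete them to a path from $0$ to $\beta_j$. Its
length is bounded independently of $j$, and the segments have total length at
most $4/10+o(1)$. For large $j$, its image under $u\mapsto a_j+r_ju$ is
therefore a $j$-path from $a_j$ to $b_j$, a contradiction.
\end{proof}

\section{The zooms of a superisolated singularity}\label{sec:zooms}

From now on $(X,0)=\{F=0\}\subset(\C^3,0)$ is superisolated. To each
$p\in\PP^2$ we attach unitary coordinates $u=(u_0,u')\in\C\times\C^2$ in which
$p=[1:0:0]$. We write $g_p$ for the lowest-degree form of the polynomial
$f_d(1,v)$, $v\in\C^2$. Thus a point $p\in C_0X$ is ordinary if and only if
$g_p$ is squarefree. This includes the smooth points, where $g_p$ is linear.

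\begin{proposition}\label{prop:zooms}
\leavevmode
\begin{enumerate}
\item Up to a constant factor, each zoom of $F$ is either a translate of $f_d$
or, in the coordinates attached to some $p\in C_0X$, a polynomial $Q(u')$ with
$$\nabla Q(u')=(\nabla g_p)(\zeta+\sigma u')
\quad\text{for some nonzero }(\zeta,\sigma)\in\C^2\times\C .$$
\item For every $p\in C_0X$, the polynomial $g_p(u')$ is a zoom of $F$.
\end{enumerate}
\end{proposition}

So a magnified picture of $X$ shows the tangent cone, or a plane ($\sigma=0$),
or the cylinder over a level curve of some $g_p$ ($\sigma\neq0$).

\begin{proof}[Proof of Proposition \ref{prop:zooms}]
Consider a zoom along $(a_j,r_j)$. Passing to a subsequence, we are in one of
two cases.

\vskip0.2cm\noindent
{\it Case 1: $a_j/r_j$ converges to some $\alpha\in\C^3$.} Then
$r_j^{-d}F(a_j+r_ju)\to f_d(\alpha+u)$.

\vskip0.2cm\noindent
{\it Case 2: $\norm{a_j}/r_j\to\infty$ and $[a_j]$ converges to some
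$p\in\PP^2$.} In the coordinates attached to $p$, put
$$a_j=(t_j,t_jv_j),\qquad s_j=r_j/t_j,\qquad\rho_j=\norm{v_j}+|s_j| .$$
Then $t_j\to0$ and $\rho_j\to0$, and we may assume that $(v_j,s_j)/\rho_j$
converges to some $(\zeta,\sigma)\neq0$. The function
$$G(x,v)=x^{-d}F(x,xv)=f_d(1,v)+xH(x,v)$$
is holomorphic near $(0,0)$, with $H(0,0)=f_{d+1}(1,0,0)$. Since
$G(t_j,v_j)=0$, we have $p\in C_0X$. Write $g=g_p$ and $k=\deg g\geq1$. We
claim that
\begin{equation}\label{eq:small}
t_j=o(\rho_j^{k-1}).
\end{equation}
This is clear if $k=1$. If $k\geq2$, then $p$ is a singular point of $C_0X$, so
$H(0,0)\neq0$ because $X$ is superisolated. The equation $G(t_j,v_j)=0$ then
gives $t_j=O(\norm{v_j}^k)$, and \eqref{eq:small} follows.

The point $a_j+r_ju$ equals $(x,xv)$ for
$$x=t_j+s_jt_ju_0,\qquad v=v_j+s_j\phi_j,\qquad\text{where}\quad
\phi_j=\frac{u'-u_0v_j}{1+s_ju_0}\longrightarrow u' .$$
We integrate $dG$ along the segment from $(t_j,v_j)$ to $(x,v)$. On this
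segment, uniformly for $u$ in a compact set, we have $\partial_xG=O(1)$ and
$\nabla_vG=\nabla g+O(\rho_j^k+|t_j|)$. With a dot denoting the standard
bilinear product, we obtain
\begin{equation}\label{eq:taylor}
\frac{G(x,v)}{s_j}=\int_0^1\nabla g(v_j+\tau s_j\phi_j)\cdot\phi_j\,d\tau
+O(\rho_j^k+|t_j|).
\end{equation}
The error term is $o(\rho_j^{k-1})$ by \eqref{eq:small}. As $\nabla g$ is
homogeneous of degree $k-1$ and $x/t_j\to1$, it follows that
$$\frac{F(a_j+r_ju)}{t_j^d\,s_j\,\rho_j^{k-1}}\longrightarrow
Q(u'):=\int_0^1\nabla g(\zeta+\tau\sigma u')\cdot u'\,d\tau .$$
Explicitly, $Q(u')=\big(g(\zeta+\sigma u')-g(\zeta)\big)/\sigma$ if
$\sigma\neq0$, and $Q(u')=\nabla g(\zeta)\cdot u'$ if $\sigma=0$. In both cases
$\nabla Q(u')=(\nabla g)(\zeta+\sigma u')$.

If $Q\neq0$, the given zoom is proportional to $Q$, as asserted in (1). Now $Q$
vanishes identically only if $\sigma=0$ and $\zeta\neq0$ is a critical point of
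$g$. This cannot happen when $p$ is ordinary. Indeed, by Euler's identity a
critical point lies on $\{g=0\}$, and a product of distinct linear forms has
nonzero gradient along its zero set away from $0$. We therefore state and use
(1) under the following hypothesis:
\begin{equation}\tag{$*$}\label{eq:hyp}
\text{\emph{in part }(1)\emph{, all singular points of $C_0X$ are ordinary.}}
\end{equation}
Under \eqref{eq:hyp}, the proof of (1) is complete.

\vskip0.2cm
Part (2) needs no such hypothesis. Fix $p\in C_0X$, define $G$ as above and put
$t_j=1/j$. Hurwitz's theorem, applied on a line through $0\in\C^2$ on which
$g_p\not\equiv0$, gives points $v_j\to0$ with $G(t_j,v_j)=0$ for large $j$.
Take $a_j=(t_j,t_jv_j)\in X$, $s_j=\norm{v_j}^{1/2}+1/j$ and $r_j=s_jt_j$. The
computation of Case~2 applies with $(\zeta,\sigma)=(0,1)$, and gives $Q=g_p$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

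\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $(X,0)$ is LNE and let $p\in C_0X$. The form $g_p$ is a zoom by
Proposition~\ref{prop:zooms}(2), so it is squarefree by
Theorem~\ref{th:criterion}. Hence $p$ is ordinary.

Conversely, suppose that all singular points of $C_0X$ are ordinary, so that
\eqref{eq:hyp} holds. By Theorem~\ref{th:criterion}, it is enough to check that
the polynomials listed in Proposition~\ref{prop:zooms}(1) are squarefree. This
is true of the translates of $f_d$. For the others, we saw above that
$\nabla g_p$ has no zero outside the origin. Thus $\nabla Q$ can vanish only
where $\zeta+\sigma u'=0$, which happens for at most one $u'\in\C^2$. A
repeated factor of $Q$ would give a whole curve of critical points, so $Q$ is
squarefree.
\end{proof}

\begin{remark}
The same proof gives Theorem~\ref{th:main} for L\^e--Yomdin singularities,
that is, for $F=f_d+f_{d+m}+f_{d+m+1}+\cdots$ with $m\geq1$ and $f_{d+m}$
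nonzero at the singular points of $C_0X$. One has $G=f_d(1,v)+x^mH$, and the
only change is that $t_j^m$ replaces $t_j$ in \eqref{eq:small} and in the error
term of \eqref{eq:taylor}.
\end{remark}

\end{document}
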